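\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}
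\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Moduli spaces of sheaves of arbitrary Harder--Narasimhan type]{Moduli Spaces and Canonical Completions for Sheaves of Arbitrary Harder--Narasimhan Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a finite list of intrinsic numerical invariants to each coherent sheaf on a polarised projective scheme in characteristic zero, and prove that the sheaves with given invariants have a quasi-projective coarse moduli space. There is no restriction on the Harder--Narasimhan length or on unipotent stabilisers, and the Harder--Narasimhan factors may be strictly semistable. We also give a canonical decomposition of each Harder--Narasimhan stratum into pieces whose moduli spaces are open in projective schemes representing a natural functor. This extends a theorem of Jackson for non-split extensions of two stable sheaves. Examples on curves show that the dimension of the endomorphism algebra, which suffices in that theorem, does not suffice in general.
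\end{abstract}

\maketitle

\section{Introduction}

Geometric Invariant Theory (GIT) provides a projective moduli space for semistable sheaves on a polarised projective scheme $(X,\cO_X(1))$. This space omits the unstable sheaves, and it does not distinguish between S-equivalent semistable ones. To classify all sheaves up to isomorphism, one has to divide them into classes and find a moduli space for each class. Some such division exists by Rosenlicht's theorem on generic quotients. The problem is to describe the classes in terms of the sheaves, and to complete the resulting spaces in a natural way.

The first invariant to fix is the Harder--Narasimhan (HN) type $\tau=(P_1,\dots,P_\ell)$, which lists the Hilbert polynomials of the factors $F_i=F^i/F^{i-1}$ of the HN filtration. For $\ell=2$, Jackson \cite{J} used non-reductive GIT to construct a quasi-projective moduli space $M_{\tau,d}$ for the non-split extensions of two stable sheaves with $\dim\End(F)=d$. He also constructed a projective completion of it over
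\[N_\tau:=M^{ss}_{P_1}\times\dots\times M^{ss}_{P_\ell},\]
the product of the moduli spaces of semistable sheaves. Later work allows greater length, under hypotheses on unipotent stabilisers (see \S\ref{previous}). In this paper we treat all coherent sheaves.

\subsection{Unstable coherent sheaves}\label{intro main}

Refine the HN filtration of $F$ by the socle series of each semistable factor. This gives the \emph{canonical filtration}
\[0=G^0\subsetneq G^1\subsetneq\dots\subsetneq G^r=F,\]
whose factors $G_i=G^i/G^{i-1}$ are polystable. For each stable sheaf occurring in some $G_i$, record its Hilbert polynomial and its multiplicities in $G_1,\dots,G_r$. We call the unordered list of these records the \emph{shape} $\sigma$ of $F$. It determines $\tau$.

Let $e_i\in\Ext^1(G_i,G^{i-1})$ be the class of $G^i$, and put
\begin{gather*}
d_i=\dim\End(G^i),\qquad s_i=\dim\big(\End(G^i)/\rad\big),\\
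\delta_i=\deg\overline{\{a\,e_i\,b\mid a\in\End(G^{i-1}),\ b\in\End(G_i)\}}.
\end{gather*}
The last number is the degree of an irreducible cone in $\Ext^1(G_i,G^{i-1})$, where linear subspaces, including $\{0\}$, have degree $1$. The \emph{refined type} of $F$ is $\nu=(\sigma;(d_i,s_i,\delta_i)_{1\le i\le r})$.

As in \cite{J,HJ}, we call a sheaf of type $\tau$ \emph{$\tau$-stable} if its HN factors are stable and none of the inclusions $F^{i-1}\subset F^i$, $2\le i\le\ell$, splits. Our main result is the following.

\begin{thm}\label{main}
Let $(X,\cO_X(1))$ be a polarised projective scheme, and let $\tau$ be any HN type.
\begin{enumerate}
\item The sheaves of HN type $\tau$ have finitely many refined types. Those of refined type $\nu$ form a locally closed substack $\fM_\nu$ of the stack of coherent sheaves, to which we give the reduced structure.
\item Each $\fM_\nu$ has a quasi-projective coarse moduli space $M_\nu$. Its closed points are the isomorphism classes of sheaves of refined type $\nu$, and taking HN factors defines a morphism $M_\nu\to N_\tau$.
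\item If the HN factors of $F$ are stable, then every $\delta_i$ equals $1$, and $s_i$ is the number of indecomposable summands of $F^i$. In particular, for every $\mathbf d=(d_1,\dots,d_\ell)$, the $\tau$-stable sheaves with $\dim\End(F^i)=d_i$ for all $i$ have a quasi-projective coarse moduli space $M_{\tau,\mathbf d}$.
\end{enumerate}
\end{thm}

Thus every coherent sheaf appears in exactly one of the spaces $M_\nu$. For $\ell=2$ and $\mathbf d=(1,d)$, part (3) gives the space $M_{\tau,d}$.

One might hope that $\dim\End(F)$ alone suffices, as it does in \cite{J}. This is false as soon as the length exceeds two, or the factors are allowed to be strictly semistable. Call two flat families over a smooth pointed curve $(S,0)$ an \emph{inseparable pair} if they are isomorphic over $S\setminus\{0\}$ but their fibres at $0$ are not isomorphic. No class of sheaves containing all fibres of such a pair has a separated coarse moduli space.

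\begin{thm}\label{sharp}
The following exist on smooth projective curves of large genus.
\begin{enumerate}
\item For any $2\le i\le\ell$, an inseparable pair of families of $\tau$-stable vector bundles of HN length $\ell$, on which $d_j$ is constant for every $j\ne i$.
\item An inseparable pair of families of indecomposable vector bundles of HN length $2$, on which the shape and all the numbers $d_j$ and $s_j$ are constant.
\end{enumerate}
\end{thm}

So none of $d_2,\dots,d_\ell$ can be left out of Theorem \ref{main}(3), and the degrees cannot be left out of the refined type. We do not know whether the $s_i$ are needed.

\subsection{Projective completions}

The completion in \cite{J} is obtained by blowing up a parameter space. Qiao \cite[\S2.2]{Q} points out that it is not known to be independent of the GIT set-up, and that no moduli functor is known for it. We construct completions which have both properties, for every HN type.

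Let $\fS_\tau$ be the stack of sheaves of HN type $\tau$, with its morphism to $N_\tau$. For a sheaf $F$ of type $\tau$, let $\fZ_F\subset\fS_\tau$ be the reduced closure of the point $F$. Its points are the degenerations of $F$ which have the same HN type.

\begin{thm}\label{completion}
Let $\tau$ be any HN type.
\begin{enumerate}
\item The functor which sends an $N_\tau$-scheme $T$ to the set of closed substacks of $\fS_\tau\times_{N_\tau}T$ that are flat and surjective over $T$ is represented by a disjoint union $H_\tau$ of projective schemes.
\item The map $F\mapsto\fZ_F$ is a bijection from the isomorphism classes of sheaves of type $\tau$ to the closed points of an open subscheme of finite type $H_\tau^\circ\subset H_\tau$.
\item Each connected component of $H_\tau^\circ$ is the coarse moduli space of a locally closed substack of $\fS_\tau$, and these substacks partition $\fS_\tau$. The closure of a component in $H_\tau$ is a projective completion of it over $N_\tau$, depending only on $(X,\cO_X(1))$.
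\item If $\ell=2$, then $M_{\tau,d}$ is a locally closed subscheme of an open and closed projective subscheme $H_{\tau,d}\subset H_\tau$. The closed points of $H_{\tau,d}$ over a pair of stable sheaves $(F_1,F_2)$ are the linear subspaces
\[W\subset\Ext^1(F_2,F_1)\quad\text{with}\quad\dim W=\dim\Hom(F_2,F_1)+2-d.\]
\end{enumerate}
\end{thm}

The decompositions in Theorems \ref{main} and \ref{completion} are defined independently, and we do not claim that either refines the other. A general $M_\nu$ therefore obtains canonical completions only after it has been cut into finitely many locally closed pieces by the second decomposition. Part (4) says that no cutting is needed in the setting of \cite{J}.

\subsection{Relation to previous work}\label{previous}

Unstable bundles of rank two on a curve were classified in \cite{BMN}, and bundles of HN length two are studied in \cite{BR}. Qiao \cite{Q} extended the construction of $M_{\tau,d}$ to allow a non-reduced structure. B\'erczi, Hoskins and Kirwan \cite{BHK} showed, by a recursive procedure, that the instability stratification can be refined so that all strata have coarse moduli spaces.

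For greater length, explicit moduli spaces were constructed by Hoskins and Jackson \cite{HJ}. More general quotient theorems are due to Modin \cite{Mo}, to Hamilton, Hoskins and Jackson \cite{HHJ}, and to Cooper and Modin \cite{CM}. All of these impose conditions on unipotent stabilisers. In the formulation of \cite{CM}, these stabilisers must be flat over a locus which is closed under passing to the associated graded. This forces $F$ and $\gr F$ to have unipotent stabilisers of the same dimension. Such equality is automatic in length two but not beyond; see \cite{J} and Remark \ref{fails}. Where the hypotheses of \cite{HHJ,CM} hold, those papers give something that we do not, namely spaces which depend on a stability parameter and are projective over the moduli of the graded pieces.

Several of our tools are old. Representing an orbit by the Chow or Hilbert point of its closure is the idea behind the Chow and Hilbert quotients of \cite{BS,Ka}, and Theorem \ref{completion} rests on the invariant Hilbert scheme of Alexeev and Brion \cite{AB,Br}. Adding one HN factor at a time, by means of projectivised extension bundles, is suggested in the introduction of \cite{HJ}. Rank conditions and Grassmannians were used to obtain quotients in \cite{GP,Bo,HZ}. The main point in our proof of Theorem \ref{main} is that an orbit of extension classes, once lifted to cocycles, has a Chow form which varies algebraically even where $\Hom$ and $\Ext^1$ jump. We therefore never compare the automorphisms of $F$ with those of $\gr F$.

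\subsection{Plan of the paper}

In \S\ref{coarse} we give a criterion for a coarse moduli space of sheaves to be quasi-projective, and in \S\ref{strat} we show that the canonical filtration varies in families. In \S\ref{ext} we construct moduli spaces of extensions. Theorems \ref{main} and \ref{sharp} are proved in \S\ref{mainsec}, and Theorem \ref{completion} in \S\ref{compsec}.

\subsection*{Notation}
The ground field $k$ is algebraically closed of characteristic $0$. Sheaves are coherent and families of sheaves are flat. Parameter schemes are of finite type over $k$, and points are closed unless we say otherwise. Semistability is that of Gieseker and Simpson \cite{Si,HL}. The HN filtration of a sheaf which is not pure refines its torsion filtration, as in \cite{Ho,J}. For a family $F$, we write $H^0(F(n))$ also for the direct image of $F(n)$ on the base.

\section{Coarse Moduli Spaces of Sheaves}\label{coarse}

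\subsection{Uniform stacks}\label{uniform}

Let $F$ and $\wt F$ be families over $T$. By \cite[III, 7.7.8]{EGA} there is a coherent sheaf $\cQ$ on $T$ such that
\[\Hom(F_S,\wt F_S)=\Hom(\cQ_S,\cO_S)\quad\text{for all }S\to T.\]
Hence $\dim\Hom(F_t,\wt F_t)$ is upper semicontinuous. If it is constant and $T$ is reduced, the homomorphisms form a vector bundle, compatibly with base change.

In characteristic zero, the radical of a finite-dimensional algebra is the kernel of its trace form. So for a bundle of algebras, the dimension of the semisimple quotient is lower semicontinuous. If this dimension is constant and the base is reduced, the radicals form a subbundle.

\begin{defn}
A reduced, locally closed, finite type substack of the stack of coherent sheaves is \emph{uniform} if the Hilbert polynomial, $\dim\End(F)$ and $\dim(\End(F)/\rad)$ are constant on it.
\end{defn}

\begin{lem}\label{gerbe}
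A uniform stack $\fM$ is a gerbe over a reduced algebraic space $M$ of finite type. The diagonal of $M$ is an immersion.
\end{lem}

The space $M$ is the fppf sheafification of the functor of isomorphism classes of families. In particular, it is the coarse moduli space of $\fM$.

\begin{proof}
The inertia of $\fM$ is open in the vector bundle of endomorphisms, so it is smooth. Hence $\fM$ is a gerbe over an algebraic space $M$, and $\fM\to M$ is smooth and surjective \cite[Tags 06QJ, 0DN8]{St}. It follows that $M$ is reduced and of finite type.

Let $F,\wt F$ be two families in $\fM$ over $T$. We must show that the subfunctor of $T$ on which they are locally isomorphic is a locally closed subscheme. Let $d$ be the dimension of the endomorphism algebras, and let $T_d\subset T$ be the locally closed subscheme which is universal for $\cQ$ being locally free of rank $d$. If $F_S$ and $\wt F_S$ are locally isomorphic, then $S\to T$ factors through $T_d$, because the endomorphisms form a vector bundle on $\fM$. Over $T_d$, the scheme of isomorphisms is open in a vector bundle. It therefore maps smoothly onto an open subscheme of $T_d$, and this subscheme represents the subfunctor.
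\end{proof}

\begin{lem}\label{criterion}
Let $M$ be an algebraic space of finite type whose diagonal is an immersion. Suppose that there is a morphism from $M$ to a quasi-projective scheme $Z$ which is injective on points. Then $M$ is a quasi-projective scheme.
\end{lem}

\begin{proof}
The diagonal has the same points as the closed subspace $M\times_ZM$ of $M\times M$, so it is a closed immersion. Thus $M\to Z$ is separated and quasi-finite. By Zariski's Main Theorem it is quasi-affine.
\end{proof}

\subsection{Families of linear conditions}

\begin{lem}\label{kernel}
Let $T$ be reduced and let $g\colon I\to T$ be smooth and surjective. Let $\cV$ be a vector bundle on $T$, and let $\phi\colon g^*\cV\to\cO_I$ be a homomorphism. Put
\[\mathcal K_t=\{v\in\cV_t\mid\phi(v)\text{ vanishes identically on }I_t\}.\]
Then $\dim\mathcal K_t$ is upper semicontinuous. If it is constant, the $\mathcal K_t$ are the fibres of a subbundle of $\cV$.
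\end{lem}

\begin{proof}
Fix $t$. Choose finitely many points of $I_t$ such that vanishing at these points cuts out $\mathcal K_t$. After passing to an \'etale neighbourhood of $t$, they extend to sections of $g$. Evaluation along the sections is a map $\mathrm{ev}$ from $\cV$ to a trivial bundle. For $t'$ near $t$ we have
\[\mathcal K_{t'}\subset\ker\mathrm{ev}_{t'},\qquad\dim\ker\mathrm{ev}_{t'}\le\dim\mathcal K_t.\]
This proves the first claim. If the dimension is constant, the inclusion is an equality and $\mathrm{ev}$ has constant rank near $t$, so its kernel is a subbundle. These local subbundles glue, since a subbundle over a reduced base is determined by its fibres.
\end{proof}

\section{Stratifications for Sheaves}\label{strat}

\subsection{The Harder--Narasimhan stratification}\label{HN}

Let $\fS_\tau$ be the stack of families with a filtration whose factors are families of semistable sheaves with Hilbert polynomials $P_1,\dots,P_\ell$. It is a locally closed substack of finite type of the stack of coherent sheaves. This is due to Nitsure \cite{Ni} for pure sheaves and to Hoskins \cite{Ho} in general.

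We recall Simpson's construction \cite{Si}, \cite[\S4.3]{HL}. Fix a Hilbert polynomial $P$, take $n\gg0$, and let $V=k^{P(n)}$. Let $Q$ be the open subscheme of the Quot scheme which parametrises semistable sheaves $F$ with an isomorphism $V\cong H^0(F(n))$. Then $M^{ss}_P$ is a good quotient of $Q$ by $\GL(V)$. The closed orbits are those of polystable sheaves, and over the stable locus $Q$ is a principal $\mathrm{PGL}(V)$-bundle.

The conjugacy class of the stabiliser of a polystable sheaf carries the same information as the Hilbert polynomials and multiplicities of its stable summands. Fix these data. Luna's slice theorem \cite{Lu}, applied to the semistable locus of the ambient projective space and then restricted to $Q$, gives the following. The corresponding closed orbits form a locally closed subset of $Q$, its image $\Sigma\subset M^{ss}_P$ is locally closed, and with the reduced structures it is smooth over $\Sigma$. There are finitely many such \emph{Luna strata} $\Sigma$.

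\subsection{The canonical filtration}

The socle of a semistable sheaf is the sum of its stable subsheaves with the same reduced Hilbert polynomial \cite[\S1.5]{HL}. It is polystable, and the quotient by it is semistable or zero. Iterating gives the socle series used in \S\ref{intro main}. The canonical filtration is preserved by all isomorphisms, and the canonical filtration of $G^i$ is $G^0\subset\dots\subset G^i$.

\begin{lem}\label{shape}
The sheaves of HN type $\tau$ have finitely many shapes. Those of shape $\sigma$ form a locally closed substack $\fS_\sigma$. If it is given the reduced structure, the universal sheaf on it has a filtration with flat factors which induces the canonical filtration on every fibre.
\end{lem}

\begin{proof}
Distinct HN factors have no stable constituent in common. By \S\ref{HN} we may therefore consider a family $F$ of semistable sheaves, over a reduced scheme $T$ which maps to a single Luna stratum $\Sigma$.

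\'Etale locally, $T\to\Sigma$ lifts to a family of polystable sheaves. The endomorphisms of this family form a bundle of semisimple algebras, which is \'etale locally a product of matrix algebras. Taking the images of primitive idempotents, we obtain families of stable sheaves $S_1,\dots,S_c$ whose fibres at each $t$ are the distinct Jordan--H\"older factors of $F_t$.

The length of the socle of $F_t$ is $\sum_a\dim\Hom(S_{a,t},F_t)$, and each term is upper semicontinuous. So the locus where this length has a given value is locally closed, and each term is locally constant on it. Restrict to this locus with its reduced structure. The evaluation map
\[\bigoplus_aS_a\otimes\Hom(S_a,F)\longrightarrow F\]
is injective on each fibre, with image the socle. Hence its cokernel is flat, and we can repeat the argument with the cokernel.

We conclude that fixing the lengths of all the socle layers defines finitely many locally closed subsets of $T$. On each of them the shape is locally constant, and the required filtration exists \'etale locally. The local filtrations glue, because a flat quotient of a family over a reduced base is determined by its fibres.
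\end{proof}

\section{Moduli Spaces of Extensions}\label{ext}

Throughout this section $\fM$, $\fA$ and $\fB$ are uniform stacks, with coarse moduli spaces $M$, $A$ and $B$. We suppose that the universal sheaf on $\fM$ is an extension
\[0\to F'\to F\to F''\to0\]
of families which define a morphism $f\colon\fM\to\fD:=\fA\times\fB$. In particular, every automorphism of a sheaf $F$ in $\fM$ preserves $F'$. Write $d,d',d''$ for the dimensions of the endomorphism algebras of $F,F',F''$.

The group $\Gamma=\Aut(F')\times\Aut(F'')$ is connected, being open in $\End(F')\times\End(F'')$. It acts on $\Ext^1(F'',F')$. Let $e$ be the class of $F$, and let $\delta(F)$ be the degree of the cone $\overline{\Gamma e}$. The goal of the section is the following.

\begin{prop}\label{step}
The function $\delta$ is bounded and lower semicontinuous on $\fM$. If it is constant, and $A$ and $B$ are quasi-projective schemes, then $M$ is a quasi-projective scheme.
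\end{prop}

\subsection{The Chow form of an extension}

Let $K$ be a vector space, and let $C\subset K$ be an irreducible closed cone of dimension $w\ge1$ and degree $\delta$. The $w$-tuples of linear forms with a common zero on $C\setminus\{0\}$ make up an irreducible hypersurface in $(K^\vee)^w$. Its equation is the \emph{Chow form} of $C$. It spans a line in $\Sym^{w\delta}(K^{\oplus w})$, and this line determines $C$ \cite[Chapter 3]{GKZ}.

\begin{lem}\label{chow}
The function $\delta$ is bounded and lower semicontinuous. If it is constant, there are a vector bundle $\cV$ on $\fD$ and a line subbundle $\cL\subset f^*\cV$ with the following properties.
\begin{enumerate}
\item[(a)] Each fibre $\cL_F$ is preserved by the whole group $\Gamma$.
\item[(b)] If an isomorphism $f(F)\cong f(\wt F)$ carries $\cL_F$ to $\cL_{\wt F}$, then $F\cong\wt F$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $n$ such that all sheaves in $\fA$ and $\fB$ are $n$-regular. Define a family $R$ over $\fD$ by
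\[0\to R\to H^0(F''(n))\otimes\cO_X(-n)\to F''\to0.\]
Choose $m$ such that all the sheaves $R$ and $F'$ are $m$-regular. Then
\[K^0=\Hom\big(H^0(F''(n)),H^0(F'(n))\big),\qquad K^1=\Hom\big(H^0(R(m)),H^0(F'(m))\big)\]
are vector bundles on $\fD$. At each point, $\Hom(R,F')$ is a subspace of $K^1$. Since $H^1(F'(n))=0$, there is an exact sequence of $\Gamma$-modules
\begin{equation}\label{seq}
0\to\Hom(F'',F')\to K^0\xrightarrow{\ \partial\ }\Hom(R,F')\to\Ext^1(F'',F')\to0.
\end{equation}

Let $O_F\subset\Hom(R,F')$ be the preimage of $\Gamma e$. Because $\Aut(F)$ preserves $F'$, the sequence
\[1\to\Hom(F'',F')\to\Aut(F)\to\Stab_\Gamma(e)\to1\]
is exact. Hence $\dim\Gamma e=d'+d''-d+\dim\Hom(F'',F')$, and \eqref{seq} gives
\begin{equation}\label{dim}
\dim O_F=d'+d''-d+\rk K^0.
\end{equation}
The term $\dim\Hom(F'',F')$, which need not be constant on $\fM$, has cancelled.

Put $K=K^1\oplus\cO$ and $C_F=\overline{O_F}\times k\subset K$; the extra summand ensures that $C_F\ne\{0\}$. Then $C_F$ is a $\Gamma$-invariant irreducible cone of constant dimension $w\ge1$. It is the preimage of $\overline{\Gamma e}$ under a linear surjection, so its degree is $\delta(F)$.

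Now let $T\to\fM$ be a smooth chart with $T$ affine. Choose a splitting of $H^0(F(n))\to H^0(F''(n))$ over $T$. The resulting map $H^0(F''(n))\otimes\cO_X(-n)\to F$ restricts to a map $x\colon R\to F'$, which represents $e$ at every point. Consider the morphism of total spaces over $T$
\[\psi\colon\End(F')\oplus\End(F'')\oplus K^0\oplus\cO\longrightarrow K,\qquad(a,b,u,c)\longmapsto(axb+\partial u,\ c).\]
On each fibre its image is dense in $C_F$. It is given by polynomials of degree at most two, so $\delta(F)\le2^w$ by B\'ezout's theorem.

Let $I\to T$ parametrise the points $y=(a,b,u,c)$ with $c\ne0$, together with $w$ linear forms on $K$ vanishing at $\psi(y)$. This is a vector bundle over an open subset of a vector bundle, so it is smooth and surjective over $T$. The image of a fibre of $I$ in $(K^\vee)^w$ is dense in the hypersurface attached to $C_F$. So the forms on $(K^\vee)^w$ which vanish on this fibre are exactly the multiples of the Chow form of $C_F$.

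Apply Lemma \ref{kernel} to the evaluation of forms of degree $wj$ on $I$. A non-zero such form vanishes on the fibre if and only if $\delta(F)\le j$, so this condition is closed. If $\delta$ is constant, the lemma shows that the Chow forms span a line subbundle $\cL$ of the pullback of $\cV=\Sym^{w\delta}(K^{\oplus w})$. Its fibres do not depend on the splitting, so it descends to $\fM$.

Property (a) holds because $C_F$ is $\Gamma$-invariant. For (b), the line $\cL_F$ determines $C_F$, hence $\overline{\Gamma e}$, hence its unique dense orbit $\Gamma e$. This orbit determines $F$ up to isomorphism.
\end{proof}

\subsection{Descent of the polarisation}

We would like to embed $M$ using the lines $\cL_F$. However, $\Gamma$ acts on them through a character, so the tautological line bundle does not descend along $\fD\to A\times B$. We correct this by a twist.

\begin{proof}[Proof of Proposition \ref{step}]
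By Lemma \ref{chow} only the last assertion remains. Put $D=A\times B$, so that $\fD\to D$ is a gerbe. We may work over one connected component of $D$ at a time.

\emph{Step 1: labelling the blocks.} Let $\cE=\End(F')\times\End(F'')$, a bundle of algebras on $\fD$ whose unit group is the inertia $\Gamma$. By uniformity its radical $\cJ$ is a subbundle. The centre of $\cE/\cJ$ is a finite \'etale algebra on which $\Gamma$ acts trivially, so it descends to $D$. Choose a connected finite \'etale Galois cover $\wt D\to D$ which splits it, and let $\wt\fD$, $\wt\fM$ and $\wt M$ be the pullbacks.

The space $M$ is the quotient of $\wt M$ by a free action of a finite group. It therefore suffices to show that each connected component of $\wt M$ is a quasi-projective scheme. We replace $\wt M$ by one such component. Its diagonal is an immersion, by Lemma \ref{gerbe}.

\emph{Step 2: a line bundle for each block.} Let $\bar\eps_1,\dots,\bar\eps_c$ be the primitive central idempotents of $\cE/\cJ$ on $\wt\fD$. On an affine smooth chart they lift to orthogonal idempotents $\eps_\alpha$ of $\cE$. The bundle
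\[\cW=H^0(F'(n))\oplus H^0(F''(n))\]
is a faithful $\cE$-module at each point, so $\eps_\alpha\cW$ has rank $n_\alpha>0$.

If $\eps,\eps',\eps''$ are lifts of $\bar\eps_\alpha$, then $\eps\eps'\eps$ and $\eps\eps''\eps'\eps$ lie in $\eps+\eps\cJ\eps$. They act unipotently on $\eps\cW$, and so have determinant $1$, the chart being reduced. It follows that multiplication by $\eps'$ is an isomorphism $\eps\cW\to\eps'\cW$, and that the determinants of these isomorphisms satisfy the cocycle condition. Thus the bundles $\det(\eps_\alpha\cW)$ glue to a line bundle $\Lambda_\alpha$ on $\wt\fD$. The cocharacter
\[\gamma_\beta(t)=t\eps_\beta+(1-\eps_\beta)\]
of $\Gamma$ acts on $\Lambda_\alpha$ with weight $n_\alpha$ if $\beta=\alpha$, and with weight $0$ otherwise.

\emph{Step 3: removing the character.} Modulo its unipotent radical, $\Gamma$ is a product of general linear groups, one for each $\alpha$. So a character of $\Gamma$ is determined by its weights on the $\gamma_\alpha$, and these do not depend on the lifts. By Lemma \ref{chow}(a), on a chart of $\wt\fM$ the subbundle $\cL$ is preserved by $\gamma_\alpha$. The weight $\mu_\alpha$ of $\gamma_\alpha$ on it is locally constant, hence constant on $\wt\fM$.

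Choose a positive integer $j$ divisible by all the $n_\alpha$, and put
\[\Lambda=\bigotimes_\alpha\Lambda_\alpha^{-j\mu_\alpha/n_\alpha},\qquad\cV'=\cV^{\otimes j}\otimes\Lambda,\qquad\cL'=\cL^{\otimes j}\otimes f^*\Lambda\subset f^*\cV'.\]
Then $\Gamma$ fixes each line $\cL'_F$ pointwise, and $\cL'_F$ determines $\cL_F$.

\emph{Step 4: descent.} Inside the bundle of lines in $\cV'$, consider the lines which $\Gamma$ fixes pointwise. These are the lines annihilated by the Lie algebra $\cE$ of $\Gamma$, so they form a closed substack $\fZ$. Give it the reduced structure.

The inertia of $\wt\fD$ is smooth, so its pullback to any chart of $\fZ$ is reduced. It acts trivially on $\fZ$ and on $\cO_\fZ(1)$ at every point, and therefore it acts trivially. As $\wt\fD\to\wt D$ is a gerbe, descent of polarised schemes gives a proper morphism $Z\to\wt D$ with a relatively ample line bundle, whose pullback to $\wt\fD$ is $\fZ$. Since $\wt D$ is quasi-projective, so is $Z$.

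The line bundle $\cL'$ defines a morphism $\wt\fM\to\fZ\to Z$, which factors through $\wt M$. By Lemma \ref{chow}(b), the morphism $\wt M\to Z$ is injective on points. Lemma \ref{criterion} completes the proof.
\end{proof}

\section{Moduli of Sheaves of Arbitrary Harder--Narasimhan Type}\label{mainsec}

\subsection{Sheaves with stable factors}

\begin{lem}\label{stable}
Suppose that the HN factors of $F$ are stable. Then the canonical filtration is the HN filtration, every $\delta_i$ equals $1$, and $s_i$ is the number of indecomposable summands of $F^i$. Moreover, $F$ is $\tau$-stable if and only if every $s_i$ equals $1$.
\end{lem}

\begin{proof}
A stable sheaf is its own socle, which gives the first claim. It is also simple, so the cone defining $\delta_i$ is the linear subspace $\End(F^{i-1})\,e_i$.

The HN filtration is preserved by all endomorphisms, so it is compatible with any direct sum decomposition. Each stable factor therefore belongs to exactly one indecomposable summand of $F^i$. These summands are then pairwise non-isomorphic, and $\End(F^i)/\rad$ is a product of one copy of $k$ for each of them.

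If $F^i$ is indecomposable and $i\ge2$, then $F^{i-1}\subset F^i$ does not split. Conversely, suppose that $F^{i-1}$ is indecomposable and that $F^i=E\oplus E'$ with both summands non-zero. Then $F^{i-1}$ lies in one summand, say $E$, and $F_i\cong E/F^{i-1}\oplus E'$. Stability forces $E=F^{i-1}$, so the inclusion splits. The last claim follows by induction on $i$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{shape} we may fix the shape $\sigma$. We prove (1) and (2) by induction on the length $r$ of the canonical filtration.

If $r=1$, the sheaves are polystable and $\sigma$ determines $\nu$. The stack $\fM_\nu=\fS_\sigma$ is uniform. Its morphism to the moduli space of semistable sheaves is injective on isomorphism classes, so Lemmas \ref{gerbe} and \ref{criterion} apply.

Let $r>1$. By Lemma \ref{shape}, the sheaves $G^{r-1}$ and $G_r$ form families over $\fS_\sigma$. The second family lies in a stack $\fB$ of polystable sheaves of fixed shape, which has a quasi-projective coarse moduli space by the case $r=1$. By induction, $G^{r-1}$ has finitely many refined types $\nu'$, each of them defines a locally closed condition, and each $\fA=\fM_{\nu'}$ has a quasi-projective coarse moduli space.

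Fix $\nu'$. By \S\ref{uniform}, fixing first $d_r$ and then $s_r$ divides the corresponding locus into finitely many locally closed substacks. With their reduced structures these are uniform, and they map to $\fA\times\fB$ as in \S\ref{ext}. By the first assertion of Proposition \ref{step}, fixing $\delta_r$ divides each of them into finitely many locally closed substacks. These are the $\fM_\nu$, which proves (1).

The second assertion of Proposition \ref{step}, applied to $\fM_\nu$, shows that $M_\nu$ is quasi-projective. The morphism $\fM_\nu\to\fS_\tau\to N_\tau$ factors through the coarse moduli space, which proves (2).

Finally, (3) follows from Lemma \ref{stable}. The $\tau$-stable sheaves with given $\mathbf d$ are exactly the sheaves of a single refined type.
\end{proof}

\subsection{Necessity of the invariants}

We obtain the examples for Theorem \ref{sharp} by turning tuples of matrices into vector bundles.

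Fix positive integers $r$ and $m$. Let $X$ be a smooth projective curve with distinct points $p,q_1,\dots,q_m$ such that $h^0(\cO_X((r+1)D))=1$, where $D=p+\sum_j q_j$. General points on any curve of genus at least $(r+1)(m+1)$ have this property. Let $z_j$ be a rational function with a simple zero at $q_j$.

Choose an affine neighbourhood $S$ of $0:=q_1$ which contains none of $p,q_2,\dots,q_m$, and on which $t:=z_1$ is regular and vanishes only at $0$. After shrinking $S$, we have $h^0(\cO_X(s+rD))=1$ for all $s\in S$. In $X\times S$ consider the disjoint divisors
\[\Delta_1=r(\{q_1\}\times S)+(\text{diagonal}),\qquad\Delta_j=r(\{q_j\}\times S)\quad(j>1).\]
Their coordinate rings are $\cO_S[z_1]/(z_1^r(z_1-t))$ and $\cO_S[z_j]/(z_j^r)$, as one checks on fibres over $S$.

Let $A=(A_1,\dots,A_m)$ be upper triangular $r\times r$ matrices over $\cO(S)$. Assume that all diagonal entries vanish, except that one diagonal entry of $A_1$ may equal $t$. Letting $z_j$ act by $A_j$ makes $\cO_S^r$ into a sheaf $\mathcal T_j$ on $\Delta_j$. Given integers $r>a_1\ge\dots\ge a_r\ge0$, define a family of vector bundles over $S$ by
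\[F_A=\ker\Big(\bigoplus_{\alpha=1}^r\cO_{X\times S}(a_\alpha p)\longrightarrow\bigoplus_{j=1}^m\mathcal T_j\Big),\]
where the map sends the standard basis to the standard basis. The coordinate flag filters each fibre, with line bundle quotients of degrees $a_\alpha-m$. The terms of this filtration are the bundles attached to the upper left blocks of $A$.

\begin{lem}\label{matrices}
For two such tuples $A,A'$ and $s\in S$, the space $\Hom(F_{A,s},F_{A',s})$ consists of the constant matrices $u$ such that
\[uA_j(s)=A'_j(s)u\ \text{ for all }j,\qquad u_{\alpha\beta}=0\ \text{ whenever }a_\alpha<a_\beta.\]
The same holds for the upper left blocks.
\end{lem}

\begin{proof}
Both bundles lie between $\cO_X(-s-r\sum q_j)^{\oplus r}$ and $\cO_X(rp)^{\oplus r}$. So a homomorphism is a matrix with entries in $H^0(\cO_X(s+rD))=k$. A constant matrix is regular at $p$ exactly when the second condition holds. It respects the kernels along $\Delta_j$ exactly when it is a map of modules between the fibres of $\mathcal T_j$ and $\mathcal T'_j$, which is the first condition.
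\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Suppose first that $i<\ell$. Take $r=\ell$, $m=\ell-1$ and $a_\alpha=\ell-\alpha$, so that the coordinate flag gives the HN filtration. Write $E_{\alpha\beta}$ for the elementary matrices, and put
\[A_1=tE_{ii}+E_{i,i+1},\qquad A'_1=tE_{ii}+E_{1i},\qquad A_2=A'_2=N:=E_{1i}+E_{i,i+1}.\]
The remaining members of both tuples are the matrices $E_{1\beta}$ with $\beta\notin J:=\{1,i,i+1\}$. The matrix $g=1+t^{-1}N$ commutes with $N$ and with these $E_{1\beta}$, and
\[gA_1=tE_{ii}+E_{1i}+E_{i,i+1}+t^{-1}E_{1,i+1}=A_1'g.\]
So $F_A\cong F_{A'}$ over $S\setminus\{0\}$. At $t=0$, the upper left $i\times i$ block of $A_1$ is zero and that of $A_1'$ is not. By Lemma \ref{matrices} the $i$-th terms of the two HN filtrations are not isomorphic, so the pair is inseparable.

To compute $d_j$, restrict all matrices to their upper left $j\times j$ blocks. Let $u$ be upper triangular. If $u$ commutes with $E_{1\beta}$, then row $\beta$ of $u$ agrees with that of the scalar matrix $u_{11}$. The matrix $N$ is regular nilpotent on the coordinates in $J$, and zero on the others. It follows that the upper triangular matrices commuting with $N$ and with all the $E_{1\beta}$, $\beta\notin J$, are spanned by $1$, $N$, $N^2$ and these $E_{1\beta}$. Each of these spanning matrices other than $N$ commutes with $A_1$ and $A'_1$.

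If $j<i$, then $N=0$, and $d_j=j$. If $j>i$, then $[N,A_1]$ and $[N,A'_1]$ have entry $\pm1$ in position $(1,i+1)$ for every $t$, and $d_j=j-1$. So $d_j$ is constant for $j\ne i$. For every $j$, including $j=i$, each endomorphism is a scalar plus a nilpotent. Hence all the fibres are $\tau$-stable, by Lemma \ref{stable}.

For $i=\ell$, take the $\ell$-th terms of the HN filtrations in the example with length $\ell+1$ and $i=\ell$.

(2) Take $r=4$, $m=3$ and $(a_\alpha)=(1,1,0,0)$. Let $A_j=\left(\begin{smallmatrix}0&B_j\\0&0\end{smallmatrix}\right)$, and define $A'_j$ in the same way from $B'_j$, where
\[B_1=B_1'=E_{11},\qquad B_2=B_2'=E_{22},\qquad B_3=\begin{pmatrix}0&1\\t&0\end{pmatrix},\qquad B_3'=\begin{pmatrix}0&t\\1&0\end{pmatrix}.\]
Every fibre has HN factors $\cO_X(p-\sum q_j)^{\oplus2}$ and $\cO_X(-\sum q_j)^{\oplus2}$, so the shape is constant and $d_1=s_1=4$.

By Lemma \ref{matrices}, the homomorphisms are the matrices $\left(\begin{smallmatrix}a&c\\0&b\end{smallmatrix}\right)$ with $aB_j=B'_jb$ for all $j$. The equations for $j=1,2$ say that $a=b$ is diagonal. Taking $a=\mathrm{diag}(t,1)$ gives an isomorphism over $S\setminus\{0\}$, and no invertible $a$ works at $t=0$. For an endomorphism of any fibre of either family, the equation for $j=3$ forces $a$ to be scalar. Hence $d_2=5$ and $s_2=1$ throughout.
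\end{proof}

\begin{rmk}\label{fails}
In example (1) with $i<\ell$, the fibres at $t=0$ have unipotent automorphism groups of dimension $\ell-2$. For their associated graded bundles this dimension is $\ell(\ell-1)/2$. So Theorem \ref{main}(3) covers bundles which violate the stabiliser hypothesis described in \S\ref{previous}, in every length $\ell\ge3$.
\end{rmk}

\section{Canonical Projective Completions}\label{compsec}

\subsection{A presentation of the stratum}\label{presentation}

Take $n\gg0$, and let $V_i$ and $Q_i$ be as in \S\ref{HN} for the polynomial $P_i$. Put $V=\bigoplus V_i$. Let $P_\tau=U\rtimes L\subset\GL(V)$ be the parabolic subgroup preserving the subspaces $V_1\oplus\dots\oplus V_i$, with Levi factor $L=\prod\GL(V_i)$. Let $Y$ parametrise the sheaves in $\fS_\tau$ together with an isomorphism $V\cong H^0(F(n))$ which carries each $V_1\oplus\dots\oplus V_i$ to $H^0(F^i(n))$. Then $\fS_\tau=[Y/P_\tau]$.

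\begin{lem}\label{good}
The $P_\tau$-invariant morphism $\pi\colon Y\to N_\tau$ is affine, and $(\pi_*\cO_Y)^L=\cO_{N_\tau}$.
\end{lem}

\begin{proof}
Let $Y^i$ be the analogous space for $F^i$, and let $R_i$ be the kernel of $V_i\otimes\cO_X(-n)\to F_i$. A point of $Y^i$ with values in any scheme gives a map $V_i\otimes\cO_X(-n)\to F^i$. This restricts to a map $R_i\to F^{i-1}$, from which $F^i$ is recovered as a pushout. So $Y^i\to Y^{i-1}\times Q_i$ is the linear scheme $\Hom(R_i,F^{i-1})$, which is affine over its base.

The centre of $\GL(V_i)$ acts trivially on this base and scales the fibres. By induction, $Y\to\prod Q_i$ is affine, and the functions invariant under the centre of $L$ are those pulled back from $\prod Q_i$. Finally, $\prod Q_i\to N_\tau$ is a good quotient by $L$.
\end{proof}

\subsection{The Hilbert scheme of the stratum}

We use the following theorem \cite{AB}, \cite[\S\S2--3]{Br}. Let a connected reductive group $L$ act on an affine scheme $Y_0$, and let $h$ be a function from the irreducible representations of $L$ to the non-negative integers. Consider the $L$-invariant closed subschemes of $Y_0\times T$ which are flat over $T$, and in whose coordinate ring each irreducible $\rho$ has a locally free multiplicity sheaf of rank $h(\rho)$. This functor is represented by a scheme. If $h$ takes the value $1$ on the trivial representation, this scheme is projective over $Y_0/\!/L$.

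\begin{proof}[Proof of Theorem \ref{completion}(1)--(3)]
\emph{Step 1: representability.} A $T$-point of the functor is a $P_\tau$-invariant closed subscheme of $Y\times_{N_\tau}T$, flat and surjective over $T$. By Lemma \ref{good}, the sheaves $\mathcal F_\rho=\Hom_L(\rho,\pi_*\cO_Y)$ are coherent. So such a subscheme has a Hilbert function $h$ on each connected component of $T$, with value $1$ on the trivial representation.

Fix $h$. The invariant Hilbert schemes over the affine open subsets of $N_\tau$ glue to a scheme which is proper over $N_\tau$. Invariance under $U$ means that the Lie algebra of $U$ maps the ideal to zero in the quotient ring. This ring is a direct sum of vector bundles on the base, so the condition is closed. We obtain a proper scheme $H_h$, and $H_\tau=\bigsqcup_hH_h$.

Each $\rho$ gives a morphism from $H_h$ to the Grassmannian of rank $h(\rho)$ quotients of $\mathcal F_\rho$, which is projective. Together these morphisms separate points. As $H_h\times H_h$ is Noetherian, finitely many of them already do so. Thus $H_h$ is finite over a projective scheme. This proves (1).

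\emph{Step 2: openness.} Let $\cZ\subset Y\times_{N_\tau}H_h$ be the universal subscheme. We claim that the set of scheme points of $H_h$ with geometrically integral fibre is open. It is constructible \cite[IV, 9.7.7]{EGA}, so it suffices to show that it is stable under generisation.

Pull $\cZ$ back to a discrete valuation ring with uniformiser $\varpi$, and suppose that the special fibre is geometrically integral. The coordinate ring of the pullback is the direct sum of its isotypic components, which are finite free modules. So it is $\varpi$-torsion free and $\varpi$-adically separated, and its reduction modulo $\varpi$ is a domain. It is therefore a domain. The same holds over any discrete valuation ring dominating the given one, so the generic fibre is geometrically integral. This proves the claim.

Over this open set, let $\cZ^\circ\subset\cZ$ be the locus where the $P_\tau$-orbit has dimension at least that of the fibre. It is open by semicontinuity. In each fibre it is either empty or a dense orbit. Its image $H_h^\circ\subset H_h$ is open, because $\cZ$ is flat. The points of $H_h^\circ$ are exactly the reduced orbit closures with Hilbert function $h$. An orbit is determined by its closure, so the points of $H^\circ_\tau:=\bigsqcup_h H^\circ_h$ correspond bijectively to the sheaves of type $\tau$.

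\emph{Step 3: finiteness.} Let $T\subset Y$ be an integral locally closed subscheme, and let $Z_T$ be the reduced closure of the image of $P_\tau\times T$ in $Y\times_{N_\tau}T$. Its generic fibre is the closure of the generic orbit, which is geometrically integral. After shrinking $T$, we may assume that $Z_T$ is flat, that its fibres are integral, and that the fibres and the orbits all have the same dimension. The fibres are then the orbit closures, so these have constant Hilbert function on $T$. By Noetherian induction, only finitely many $H^\circ_h$ are non-empty. This proves (2).

\emph{Step 4: the moduli property.} The morphism $\cZ^\circ\to H_h^\circ$ is flat and its fibres are single orbits, so it is smooth. The action map
\[P_\tau\times\cZ^\circ\to\cZ^\circ\times_{H_h^\circ}\cZ^\circ\]
is smooth and surjective, as one checks on fibres over $\cZ^\circ$. Hence $[\cZ^\circ/P_\tau]$ is a gerbe over $H_h^\circ$, which is therefore its coarse moduli space. It remains to show that $\cZ^\circ\to Y$ is an immersion.

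The projection $\cZ\to Y$ is proper. Let $Y'\subset Y$ be the open complement of the image of $\cZ\setminus\cZ^\circ$. Suppose that $(y,v)\in\cZ^\circ$ and $(y,v')\in\cZ$. Then $\cZ_{v'}$ contains $\overline{P_\tau y}=\cZ_v$ and has the same Hilbert function, so $v'=v$. Thus $\cZ^\circ$ is the full preimage of $Y'$, and $\cZ^\circ\to Y'$ is proper.

This morphism is also a monomorphism. Let $(y,v)$ be a $T$-point of $\cZ^\circ$, and pull back $\cZ$ along $v$. The orbit map $P_\tau\times T\to\cZ^\circ_T$ of $y$ is faithfully flat. The open subscheme $\cZ^\circ_T$ is schematically dense in $\cZ_T$, because $\cZ_T$ is flat and this holds on every fibre \cite[IV, 11.10.10]{EGA}. So $\cZ_T$ is the schematic image of the orbit map, and $y$ determines $v$.

A proper monomorphism is a closed immersion, so $[\cZ^\circ/P_\tau]$ is a locally closed substack of $\fS_\tau$. Passing to connected components gives the partition in (3). The closure of a component lies in one $H_h$, so it is projective. It does not depend on $n$, because neither the functor nor the substacks $\fZ_F$ do.
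\end{proof}

\subsection{Length two}

\begin{proof}[Proof of Theorem \ref{completion}(4)]
Let $F_1$ and $F_2$ be stable. The fibre of $\pi$ over $(F_1,F_2)$ is
\[L\times^{L_0}\Hom(R_2,F_1),\]
where $L_0\cong\mathbb G_m^2$ is the centre of $L$, acting on $\Hom(R_2,F_1)$ through a single non-trivial character. The group $U=K^0$ acts on $\Hom(R_2,F_1)$ by translations through the map $\partial$ of \eqref{seq}.

The $L$-invariant closed subschemes of this fibre thus correspond to the closed cones $C\subset\Hom(R_2,F_1)$, possibly non-reduced. The multiplicity of $\rho$ in the coordinate ring is $\dim\rho$ times the dimension of the graded piece of $k[C]$ with the same central character as $\rho$. So the Hilbert function of the subscheme and the ordinary Hilbert function of $C$ determine each other.

Let $F$ be an extension of $F_2$ by $F_1$ with $\dim\End(F)=d$. Its orbit closure corresponds to the preimage of the subspace $k\,e\subset\Ext^1(F_2,F_1)$. By \eqref{dim}, this is a linear space of dimension $w=\rk K^0+2-d$. Hence all such $F$ have the same Hilbert function $h$, namely that of a linear space of dimension $w$, and we put $H_{\tau,d}=H_h$. (If $w<0$ we take $H_{\tau,d}$ to be empty.)

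The reduced stack of $\tau$-stable sheaves with $\dim\End(F)=d$ is therefore a locally closed substack of the gerbe $[\cZ^\circ/P_\tau]\to H_h^\circ$. Such a substack is the preimage of a locally closed subscheme of $H^\circ_h$, and this subscheme is its coarse moduli space $M_{\tau,d}$.

Finally, suppose that a cone $C$ has the Hilbert function of a linear space of dimension $w$. Looking at degree one shows that $C$ lies in such a linear space, and so it equals that space. It is $U$-invariant exactly when it contains $\partial K^0$. By \eqref{seq}, these linear spaces correspond to the subspaces $W\subset\Ext^1(F_2,F_1)$ of dimension
\[w-\dim\partial K^0=\dim\Hom(F_2,F_1)+2-d.\qedhere\]
\end{proof}

In particular, suppose that $\tau$ is coprime in the sense of \cite{J}, so that all semistable sheaves with Hilbert polynomial $P_1$ or $P_2$ are stable. Then $M_{\tau,d}$ is the moduli space of indecomposable sheaves of type $\tau$ with $\dim\End(F)=d$. Every point of its completion is a triple $(F_1,F_2,W)$ as above, and $M_{\tau,d}$ is the locus where $W$ is a line.

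\end{document}
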